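\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\quad}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Uniqueness and the strong Feller property for the diffusion of the two-parameter Dirichlet process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\quad Let $0<\alpha<1$ and $\theta>-\alpha$, and let $\nu_0$ be a probability measure on $\mathbb N$ that charges every point. We study the form
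\[
\cE(F,G)=\frac12\int_{\cP_1(\mathbb N)}\langle\nabla F(\mu),\nabla G(\mu)\rangle_\mu\,\Pi_{\alpha,\theta,\nu_0}(d\mu)
\]
on smooth cylinder functions, where $\Pi_{\alpha,\theta,\nu_0}$ is the two-parameter Dirichlet process. For $\alpha=1/2$, Feng and Sun proved that it is closable and obtained a reversible diffusion, determined outside an exceptional set. For all parameters, we identify the domain of the closure with a weak Sobolev space. It follows that the generator is Markov unique and that its martingale problem has exactly one reversible solution with marginal $\Pi_{\alpha,\theta,\nu_0}$. For $\alpha\le1/2$ we also show that the diffusion starts from every point, is strong Feller, and multiplies Lipschitz constants for the total variation distance by at most $e^{-\theta t/2}$. In this last estimate both the rate and the range of $\alpha$ are optimal.

\section{Introduction}

Fix $0<\alpha<1$ and $\theta>-\alpha$. Take independent variables $U_k\sim Beta(1-\alpha,\theta+k\alpha)$ and, independently, i.i.d.\ labels with law $\nu_0$ on a type space $S$. Place the mass
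\begin{equation}\label{gem}
(1-U_1)\cdots(1-U_{k-1})U_k
\end{equation}
at the $k$-th label. The law $\Pi_{\alpha,\theta,\nu_0}$ of the resulting random probability measure is the two-parameter Dirichlet process, or Pitman--Yor process (\cite{PY}). For $\alpha=0$ it is the reversible law of the Fleming--Viot process with parent independent mutation (\cite{E}), whose Dirichlet form is
\begin{equation}\label{form}
\cE(F,G)=\frac12\int\langle\nabla F(\mu),\nabla G(\mu)\rangle_\mu\,\Pi_{\alpha,\theta,\nu_0}(d\mu).
\end{equation}
Here $\nabla_yF(\mu)$ is the derivative in the direction $\delta_y$, and $\langle\cdot,\cdot\rangle_\mu$ is the covariance under $\mu$.

For positive $\alpha$, a diffusion of the ranked masses was found by Petrov \cite{P}. Feng and Sun raised the closability problem for (\ref{form}) in \cite{FS10} and solved it for two types. In \cite[Theorem 2.1]{FS} they proved that, for $S=\mathbb N$ and $\alpha=1/2$, the form is closable and its closure is quasi-regular. Functional inequalities for that model are studied in \cite{Z}. For diffuse $\nu_0$, a labelled diffusion was built pathwise in \cite{FRSW}, and its ranked masses were identified with Petrov's diffusion in \cite{FPRW}. Recently, again for diffuse $\nu_0$, reversible labelled diffusions with a smaller diffusion coefficient were constructed for all $\alpha$ in \cite{FS26}.

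The theorem of \cite{FS} is an existence statement. It does not say whether the generator determines the process, and it determines the process only from quasi-every initial state. Both questions are delicate, because the drift depends on a tail function of the state and is nowhere continuous. For the Gamma and Vershik diffusions, essential self-adjointness is proved in \cite{DS} by means of an explicit class of test functions that the semigroup preserves. We know of no such class here.

The purpose of this paper is to treat these two questions for $S=\mathbb N$. We assume throughout that $\nu_0$ charges every point, as the density formula used in \cite{FS} also requires.

In Section 2 we prove existence and uniqueness of the reversible diffusion for all $\alpha$, $\theta$ and $\nu_0$. Existence is the easy part; the main work is the identification of the domain of the form. Reducing Markov uniqueness to such an identification is a standard idea (\cite{RZ}, \cite{Eb}), and we use the forward and backward martingales of \cite{LZ} for this step. In Section 3 we remove the exceptional set when $\alpha\le1/2$, which includes the model of \cite{FS}. There we approximate by Gibbs samplers, as was done in other settings in \cite{FRW} and \cite{RW}, and combine a coupling of Dobrushin type with a theorem of Simon \cite{Si} on stable laws.

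\section{Uniqueness of the dynamic model}

Write $\cP=\cP_1(\mathbb N)$ and $\Pi=\Pi_{\alpha,\theta,\nu_0}$. Points of $\cP$ are sequences $x=(x_i)$, and $\|x-y\|=\frac12\sum_i|x_i-y_i|$. After relabelling, the numbers $p_i=\nu_0(i)>0$ are nonincreasing. Put
\[
a_i=p_i^{1/\alpha},\qquad q_n=\sum_{i>n}p_i,\qquad \gamma=\frac{\alpha}{1-\alpha}.
\]
We take the form (\ref{form}) on $\cF=\{f(x_1,\dots,x_d):f\in C^\infty(\mathbb R^d),\ d\ge1\}$, and abbreviate $\cE(F,F)$ to $\cE(F)$.

Under a probability $\PP$, let $Z_1,Z_2,\dots$ be i.i.d.\ with $\E\exp(-\lambda e^{Z_i})=e^{-\lambda^\alpha}$, and let $g=e^{-V}$ be their density. Set
\[
\sigma=\sum_ia_ie^{Z_i},\qquad x_i=a_ie^{Z_i}/\sigma .
\]
By \cite[Proposition 14]{PY}, applied after grouping the jumps of a stable subordinator by their labels, $\Pi$ is the law of $x$ under $c_\theta\sigma^{-\theta}\PP$, where $c_\theta$ is a constant. The law of large numbers gives
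\[
\log\sigma=\E Z_1-\lim_{n\to\infty}\frac1n\sum_{i\le n}\log(x_i/a_i).
\]
So $x$ and $Z$ determine each other almost surely, and we identify functions of $x$ with functions of $Z$. Define $D_i=\partial/\partial Z_i$ and
\begin{equation}\label{L}
LF=\frac12\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_i\partial_jF+\frac12\sum_i\beta_i\partial_iF,\qquad
\beta_i=-V'(Z_i)-\theta x_i .
\end{equation}

Let $\cW$ be the set of $u\in L^2(\Pi)$ that have, for each $i$, a version locally absolutely continuous in $Z_i$, and that satisfy
\begin{equation}\label{W}
\Gamma(u):=\sum_i\frac{(D_iu)^2}{x_i}\in L^1(\Pi),\qquad \sum_iD_iu=0\quad\text{a.e.}
\end{equation}
The second series converges absolutely by the Cauchy--Schwarz inequality.

By a \emph{reversible solution} we mean a process $(\mu_t)_{t\ge0}$ in $[0,1]^{\mathbb N}$, with continuous coordinates, such that each $\mu_t$ has law $\Pi$, the processes $(\mu_t)_{t\le b}$ and $(\mu_{b-t})_{t\le b}$ have the same law for each $b$, and $F(\mu_t)-\int_0^tLF(\mu_s)ds$ is a martingale for each $F\in\cF$. The Markov property is not assumed.

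\begin{thm}\label{main}
Let $0<\alpha<1$ and $\theta>-\alpha$.

{\rm(i)} The form $(\cE,\cF)$ is closable on $L^2(\Pi)$. Its closure $(\cE,D(\cE))$ is a quasi-regular local Dirichlet form whose generator extends $(L,\cF)$. It is associated with a conservative diffusion in $\cP$, reversible with respect to $\Pi$.

{\rm(ii)} $D(\cE)=\cW$, and $\cE(u)=\frac12\int\Gamma(u)\,d\Pi$ on this space.

{\rm(iii)} The diffusion started from $\Pi$ is, in law, the only reversible solution. Its semigroup $(P_t)$ is the only strongly continuous symmetric sub-Markovian semigroup on $L^2(\Pi)$ whose generator extends $(L,\cF)$.
\end{thm}

The proof occupies the rest of this section. The letter $C$ denotes constants that may change from line to line.

\subsection{The stable density}

We use two classical formulas. First, $g(z)$ is an entire function of $e^{-\alpha z}$, with no constant term and a positive linear term (\cite[(14.31)]{Sa}). Hence $g(z)\le Ce^{-\alpha z}$ and
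\begin{equation}\label{right}
V'(z)=\alpha+O(e^{-\alpha z}),\qquad V''(z)=O(e^{-\alpha z})\qquad(z\to+\infty).
\end{equation}
Second, by Kanter's formula \cite{K},
\[
\PP(Z_1\le z)=\frac1\pi\int_0^\pi e^{-A(\phi)e^{-\gamma z}}d\phi,\qquad
A(\phi)^{1-\alpha}=\frac{\sin^\alpha(\alpha\phi)\,\sin^{1-\alpha}((1-\alpha)\phi)}{\sin\phi}.
\]
Put $A_0=A(0+)>0$. The function $V$ is convex only when $\alpha\le1/2$, and the next lemma provides a substitute for convexity. Monotonicity properties of the law of $A$, like the one in its proof, are known; see \cite{JS}.

\begin{lem}\label{V}
On $\mathbb R$ we have $V'(z)=-\gamma A_0e^{-\gamma z}+O(1)$ and $0<V''+\gamma V'\le\gamma^2$. There are $c_*,\kappa>0$ such that
\begin{equation}\label{curv}
V''(z)+c_*V'(z)\ge2\kappa(1+e^{-\gamma z}).
\end{equation}
Moreover, $V$ differs from a convex function by a bounded function.
\end{lem}

\pf{Proof} The series of $-\log(\sin\phi/\phi)$ in $\phi^2$ has positive coefficients. Since $\alpha^{2k+1}+(1-\alpha)^{2k+1}<1$ for $k\ge1$, so has that of $\log(A/A_0)$. Thus $(\log A)'$ increases from $0$ to $\infty$, and the image of $A\,d\phi$ under $A$ has a density on $(A_0,\infty)$ that decreases to zero.

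Let $\rho=e^{-\gamma z}$. Give $\phi$ the law proportional to $Ae^{-\rho A}d\phi$, and put $B=\rho(A-A_0)$. Differentiating $g=\frac{\gamma\rho}{\pi}\int Ae^{-\rho A}d\phi$ gives
\[
V'=\gamma(1-A_0\rho-\E B),\qquad V''+\gamma V'=\gamma^2(1-\Var B).
\]
The density of $B$ is $e^{-y}$ times a function decreasing to zero. It is therefore a mixture of standard exponential laws conditioned to bounded intervals $[0,b]$. As
\[
\int_0^b\big((y-1)^2-1\big)e^{-y}dy=-b^2e^{-b}<0,
\]
we get $\E(B-1)^2<1$. This proves the first two claims.

Fix $z_*$ such that $-V'(z)\ge\max(4\gamma,\frac12\gamma A_0e^{-\gamma z})$ for $z\le z_*$. Then $V''>0$ on $(-\infty,z_*]$, and (\ref{curv}) holds there for any $c_*<\gamma$ and a suitable $\kappa$. On $[z_*,\infty)$, by (\ref{right}), $V'$ is bounded and $V''+\gamma V'$ is bounded away from zero. So it suffices to take $c_*$ close to $\gamma$. For the last claim, continue $V$ to the right of $z_*$ linearly, with slope $\alpha$.\epf

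\subsection{Closability}

Negative moments of $e^{Z_i}$ are finite, and $\sigma^{-\theta}\in L^r(\PP)$ for some $r>1$. By Lemma \ref{V}, $\beta_i\in L^2(\Pi)$. The function $\sigma^{-\theta}g(Z_i)$ has logarithmic derivative $\beta_i$ and vanishes as $Z_i\to\pm\infty$. Hence
\begin{equation}\label{ibp}
\int(D_i+\beta_i)F\,d\Pi=0,\qquad F\in\cF.
\end{equation}
For $F\in\cF$ we have $D_iF=x_i(\partial_iF-\sum_jx_j\partial_jF)$. Thus $F\in\cW$ and $\Gamma(F)=\langle\nabla F,\nabla F\rangle_x$. Let $\cH$ be the Hilbert space of sequences of functions $h=(h_i)$ with $\int\sum_ix_ih_i^2\,d\Pi<\infty$ and $\sum_ix_ih_i=0$.

\begin{lem}\label{weak}
Let $u\in L^2(\Pi)$ and $h\in\cH$. If $\int x_ih_iF\,d\Pi=-\int u\,(D_i+\beta_i)F\,d\Pi$ for all $i$ and all $F\in\cF$, then $u\in\cW$ and $D_iu=x_ih_i$.
\end{lem}

\pf{Proof} Let $\vartheta_t$ add $t$ to $Z_i$. This map multiplies $x_i$ by $e^t$ and renormalizes, so it preserves $\cF$. Let $\bar\PP$ be $\PP$ with the law of $Z_i$ replaced by Lebesgue measure, and put
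\[
f=u\,\sigma^{-\theta}g(Z_i),\qquad f_1=(x_ih_i+\beta_iu)\,\sigma^{-\theta}g(Z_i).
\]
Apply the hypothesis to $F\circ\vartheta_r$ and integrate over $0\le r\le t$. This shows that $f\circ\vartheta_{-t}-f+\int_0^tf_1\circ\vartheta_{-r}\,dr$, an element of $L^1(\bar\PP)$, annihilates $\cF$. It vanishes, because the algebra $\cF$ generates the $\sigma$-field up to null sets. So $f$ has a version absolutely continuous in $Z_i$ with $D_if=f_1$, and the claim follows.\epf

\pf{Proof of Theorem \ref{main}(i)} By (\ref{ibp}), for $F,G\in\cF$,
\[
\cE(F,G)=\frac12\sum_i\int\partial_iF\,D_iG\,d\Pi=-\int G\,LF\,d\Pi .
\]
Hence the form is closable and the generator extends $(L,\cF)$. The chain rule shows that the closure is a Dirichlet form. If $F_n\to u$ in $D(\cE)$, then $(D_iF_n/x_i)_i$ converges in $\cH$. Lemma \ref{weak} gives
\begin{equation}\label{incl}
D(\cE)\subset\cW,\qquad \cE(u)=\frac12\int\Gamma(u)\,d\Pi .
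\end{equation}
In particular the form is local, since $D_iu=0$ a.e.\ on $\{u=0\}$.

The functions $r_n=1-\sum_{i\le n}x_i$ satisfy $\cE(r_n)+\int r_n^2\,d\Pi\le2q_n\to0$. By \cite[III.3.5]{MR}, a subsequence tends to zero uniformly on each set of a nest. These closed sets are therefore compact. As $\cF$ consists of continuous functions and the coordinates separate points, the form is quasi-regular. The diffusion exists by \cite[IV.3.5 and V.1.11]{MR}, and it is conservative because $\cE(1)=0$.\epf

We will use the following observation twice.

\begin{lem}\label{C1}
Let $H$ be continuous on $\{X\in\ell^1:X_i\ge0,\ \sum X_i\le1\}$, with continuous and uniformly bounded partial derivatives. Then $H|_{\cP}\in D(\cE)$ and $\Gamma(H)=\sum_ix_i(\partial_iH)^2-(\sum_ix_i\partial_iH)^2$.
\end{lem}

\pf{Proof} For $H(x_1,\dots,x_d,0,0,\dots)$, approximate in $C^1$ by polynomials. Then let $d\to\infty$ and use dominated convergence.\epf

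\subsection{Poincar\'e inequalities on small boxes}

To prove $\cW\subset D(\cE)$ we will average $u$ over boxes that are small in the coordinates $\sqrt{x_i}$. A box does not determine the tail variable $\sigma$. The main task is to control the oscillation of $u$ in that variable, and this is where the second condition in (\ref{W}) enters. We begin with one coordinate.

Let $K\ge3$ be an integer. For $k>K$ let $\chi_k(r)=\cos\frac\pi2(r-k)$ on $|r-k|<1$, and $0$ elsewhere. Let $\chi_K$ equal $1$ on $[0,K]$, $\cos\frac\pi2(r-K)$ on $[K,K+1]$, and $0$ beyond. Then $\sum_{k\ge K}\chi_k^2=1$ on $[0,\infty)$. For $k\ge K$ and $h\in\mathbb R$, define a probability measure $Q=Q_{k,h}$ and its normalizing exponent $\psi=\psi_k$ by
\[
Q(dz)=e^{\psi_k(h)}\chi_k^2(\sqrt y)\,g(z)\,dz,\qquad y=e^{z+h}.
\]
The right endpoint of its support is $z_+=2\log(k+1)-h$. Put
\[
t=e^{\alpha h},\qquad R=\partial_z\log\chi_k^2(\sqrt y),\qquad
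\lambda=\begin{cases}1,&k>K,\\ \min(1,t),&k=K.\end{cases}
\]

\begin{lem}\label{one}
There are $K$, $C$, $\kappa>0$ and $t_0\in(0,1]$, depending only on $\alpha$, with the following properties.

{\rm(a)} For bounded, locally absolutely continuous $f$,
\[
\Var_Qf\le C\,Q(f'^2/y),\qquad |Q(f')+\Cov_Q(f,R)|^2\le C\lambda\,Q(f'^2/y).
\]

{\rm(b)} $\psi''-c_*\psi'\ge\kappa e^{-\gamma z_+}+\kappa1_{\{k>K\}}-C\lambda1_{\{k=K\}}$.

{\rm(c)} $\psi''-\frac\alpha2\psi'\ge\kappa\lambda-C1_{\{t\ge t_0\}}$.

{\rm(d)} $\psi'\ge\kappa e^{-\gamma z_+}-C$ and $\psi_K'\ge0$. For bounded $t$, the ratio $\psi'/\lambda$ is bounded uniformly in $k$. As $t\to0$, we have $\psi_K,\psi_K',\psi_K''=O(t)$, and $\psi_k'\to-\alpha$ uniformly in $k>K$.
\end{lem}

\pf{Proof} Differentiation under the integral gives
\begin{equation}\label{psi}
\psi'=-Q(R)=-Q(V'),\qquad \psi''=Q(V'')-\Var_QV'.
\end{equation}
We first show that
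\begin{equation}\label{C0}
\Var_QV'\le C_0,\qquad\text{with $C_0$ independent of }K,k,h.
\end{equation}
Suppose $z_+\ge z_*$. For $k>K$ the support has length at most $4/K\le2$, so $V'$ is bounded on it. For $k=K$ we have $Q(V'^2)\le\E V'(Z_1)^2/\PP(Z_1\le z_*-2)$.

Suppose $z_+<z_*$, and put $b=-V'(z_+)\ge4\gamma$ and $\zeta=z_+-z$. Let $d=k+1-\sqrt y=(k+1)(1-e^{-\zeta/2})$. Both $\chi_k(k+1-d)/d$ and $d/\zeta$ are nonincreasing in $\zeta$, while $V(z_+-\zeta)-b\zeta$ is nondecreasing. So the density of $\zeta$ is $\zeta^2e^{-b\zeta}$ times a nonincreasing function. Thus $\zeta$ is stochastically smaller than a gamma variable of shape $3$ and rate $b$. Lemma \ref{V} gives $|V'(z)-V'(z_+)|\le Cb\zeta e^{\gamma\zeta}$, and (\ref{C0}) follows.

For $k>K$, the oscillation of $V'$ on the support is at most $CK^{-1}(1+e^{-\gamma z_+})$. The variance is at most $\sqrt{C_0}$ times this. We fix $K$ so large that $\Var_QV'\le\kappa(1+e^{-\gamma z_+})$. Then (\ref{curv}) and (\ref{psi}) give (b) for $k>K$.

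By the series for $g$, the function $1-e^{-\psi_K}$ is a power series in $t$ with leading term $c't$, where $c'>0$. Therefore
\begin{equation}\label{small}
\psi_K^{(j)}(h)=c'\alpha^jt+O(t^2),\qquad j=0,1,2.
\end{equation}
For $k=K$ and small $t$, (b) follows from (\ref{small}) and $e^{-\gamma z_+}\le t$. For the other $t$ it follows from (\ref{curv}) and (\ref{C0}). For small $t$, (c) follows from (\ref{small}) if $k=K$, and from (\ref{right}) and (\ref{psi}) if $k>K$, because then $z\ge-h$ on the support. For the other $t$, use (\ref{C0}) and the fact that $V''+\frac\alpha2V'$ is bounded below. Part (d) follows from (\ref{psi}), Lemma \ref{V}, (\ref{right}) and (\ref{small}). We decrease $\kappa$ where necessary.

It remains to prove (a). The function $\chi_k(r)$ is log-concave in $\log r$, since
\[
(r\partial_r)^2\log\cos\tfrac\pi2(r-k)=-\tfrac\pi2r\tau-\tfrac{\pi^2}4r^2(1+\tau^2)<0,\qquad\tau=\tan\tfrac\pi2(r-k),\ r\ge1.
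\]
By the last claim of Lemma \ref{V}, the density of $r=\sqrt y$ is within a constant factor of a unimodal function. It is supported on an interval of length at most $K+1$. Writing $f$ as the integral of its derivative from the mode, we obtain $\Var_Qf\le CQ((\partial_rf)^2)=4CQ(f'^2/y)$.

Integration by parts gives $Q(f')+\Cov_Q(f,R)=\Cov_Q(f,V')$. With (\ref{C0}), this proves the second inequality when $\lambda=1$. If $k=K$ and $t<1$, the bound $g(z)\le Cty^{-\alpha}$ gives $Q(y)+Q(R^2)\le Ct$. Now use $Q(f')^2\le Q(y)Q(f'^2/y)$ and $\Cov_Q(f,R)^2\le Q(R^2)\Var_Qf$.\epf

We now pass to unnormalized masses. Introduce a real variable $s$ and set
\[
X_i=a_ie^{s+Z_i},\qquad T=\sum_iX_i=e^s\sigma,\qquad
dm=c_\theta e^{\theta s}ds\,d\PP=T^{\theta-1}dT\,\Pi(dx).
\]
Fix a bounded $u\in\cW$, and a smooth function $\omega$ supported in $[1/2,3]$ and equal to $1$ on $[1,2]$. Put $v=\omega(T)u(x)$. By (\ref{W}), in the coordinates $(s,Z)$,
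\begin{equation}\label{v}
\partial_sv=\sum_iD_iv,\qquad \Upsilon:=\sum_i\frac{(D_iv)^2}{X_i}\in L^1(m).
\end{equation}

Let $\varepsilon\in(0,1]$ and $\delta>0$. A \emph{mesh} is a sequence $(\delta_i)$ with $\varepsilon\delta\le\delta_i\le\delta/\varepsilon$. A \emph{box} is a sequence $o=(o_i)$ of integers $o_i\ge K$ such that $|o|:=\#\{i:o_i>K\}$ is finite. We use the same word for the set where its weight
\[
w_o(X)=\prod_i\chi_{o_i}^2\big(\sqrt{X_i/\delta_i}\big)
\]
is positive. Note that $\sum_ow_o=1$. Apply the notation of Lemma \ref{one} to coordinate $i$, with $k=o_i$ and $h_i=s+\log(a_i/\delta_i)$. Then $t_i=p_ie^{\alpha s}\delta_i^{-\alpha}$, and
\[
w_o\,dm=c_\theta e^{-\Psi(s)}ds\,Q_s(dZ),\qquad Q_s=\bigotimes_iQ_{o_i,h_i},\qquad\Psi(s)=-\theta s+\sum_i\psi_{o_i}(h_i).
\]
Since $\sum t_i<\infty$, the series may be differentiated twice. Put $\Lambda(s)=\sum_i\lambda_i\ge|o|$.

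\begin{lem}\label{box}
If $|o|\ge1$, the measure $w_o\,dm$ is finite. Let $v_o$ be the mean of $v$ with respect to it. Then
\begin{equation}\label{poin}
\int(v-v_o)^2w_o\,dm\le M\delta\int\Upsilon w_o\,dm
\end{equation}
holds, with $M$ depending only on $\alpha,\theta,\nu_0,\varepsilon$ and on $k_0$ or $\kappa'$, in each of the following cases:

{\rm(a)} $|o|\le k_0$;

{\rm(b)} $\Psi''-c\Psi'-c^2\ge\kappa'\Lambda$ on $\mathbb R$, for some $c,\kappa'>0$.
\end{lem}

\pf{Proof} Lemma \ref{one}(a) and the Efron--Stein inequality give $\Var_{Q_s}v\le C\delta\,Q_s(\Upsilon)$. It remains to bound the variance of $\varphi(s)=Q_s(v)$ with respect to $e^{-\Psi}ds$.

We may differentiate $\varphi$ under the integral. Indeed, $\partial_sv$ is bounded, and $|\partial_sw_o|\le C_o\#\{i:X_i\ge\delta_i\}$, where the count increases with $s$ and has finite $\PP$-mean. Also $\sum_i|D_iv|\le\sqrt{3\Upsilon}$. So (\ref{v}) gives, for a.e.\ $s$,
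\[
\varphi'(s)=\sum_i\big[Q_s(D_iv)+\Cov_{Q_s}(v,R_i)\big].
\]
Apply Lemma \ref{one}(a) to the conditional mean of $v$ given $Z_i$, and then the Cauchy--Schwarz inequality in $i$. This yields $\varphi'^2\le C\delta\Lambda\,Q_s(\Upsilon)$. It is thus enough to prove
\begin{equation}\label{sP}
\inf_{b\in\mathbb R}\int(\varphi-b)^2e^{-\Psi}ds\le C\int\frac{\varphi'^2}{\Lambda}e^{-\Psi}ds .
\end{equation}

Consider case (a), and put $\ell=e^{\alpha s}\delta^{-\alpha}$, so that $t_i$ is comparable to $p_i\ell$. By Lemma \ref{one}(d), $\Psi'\le-(\theta+\alpha)/2$ for small $\ell$, and $\Psi'$ is bounded for bounded $\ell$. Some $i\le k_0+1$ has $o_i=K$, so $\Psi'\ge C^{-1}\ell^{\gamma/\alpha}-C$. Hence $\Psi'\ge\ell$ for $\ell\ge\ell_1$, with a constant $\ell_1\ge1$. Let $s_1$ correspond to $\ell_1$. Then
\[
\int_{-\infty}^se^{-\Psi}\le Ce^{-\Psi(s)}\quad(s\le s_1),\qquad
\int_s^\infty e^{-\Psi}\le\ell^{-1}e^{-\Psi(s)}\quad(s\ge s_1).
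\]
In particular $w_o\,dm$ is finite whenever $|o|\ge1$. For $f=\varphi-\varphi(s_1)$, Fubini's theorem gives
\[
\int f^2e^{-\Psi}ds\le C\int\frac{|ff'|}{1+\ell}\,e^{-\Psi}ds .
\]
Since $\Lambda\le C(1+\ell)$, the Cauchy--Schwarz inequality gives (\ref{sP}).

In case (b) we use the Brascamp--Lieb inequality \cite{BL}: for a density $e^{-U}$ on an interval with $U''>0$, one has $\Var f\le\E[f'^2/U'']$. In the variable $r=e^{cs}$ we have $U''=(\Psi''-c\Psi'-c^2)/(cr)^2$ and $d\varphi/dr=\varphi'/(cr)$. This gives (\ref{sP}) with $C=1/\kappa'$.\epf

For the box with $|o|=0$ we set $v_o=0$. If $\max_ix_i\le r\le1/(2d)$, then (\ref{gem}) forces $U_1,\dots,U_d\le2r$. This event has probability $O(r^{d(1-\alpha)})$. Taking $d$ large, we get
\begin{equation}\label{empty}
\int(v-v_o)^2w_o\,dm\le C\,\Pi\big(\max_ix_i\le C\delta\big)=O(\delta^2)\qquad(|o|=0,\ \delta\to0).
\end{equation}

\subsection{The domain of the form}

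\pf{Proof of Theorem \ref{main}(ii)} An $L^2$-limit of elements of $D(\cE)$ with bounded energy belongs to $D(\cE)$ (\cite[I.2.12]{MR}). Truncation multiplies every $D_iu$ by the same indicator, so it preserves $\cW$ and does not increase $\Gamma$. By (\ref{incl}), it therefore suffices to approximate a bounded $u\in\cW$ in this way.

Given a mesh, define
\[
H(X)=\sum_ov_ow_o(X),\qquad\Delta(X)=\sum_o(v_o-v(X))^2w_o(X).
\]
Near each point of $\ell^1$, the function $H$ depends on finitely many coordinates. It is $C^1$, and $|\partial_iH|\le C/\delta$. For fixed $X$, the weights $w_o(X)$ are the law of a sequence $O=(O_i)$ of independent variables. The scores $R_i=X_i\partial_i\log\chi_{O_i}^2(\sqrt{X_i/\delta_i})$ are independent and centered, with variances at most $\pi^2X_i/(4\delta_i)$. Moreover $X_i\partial_iH=\E[(v_O-v(X))R_i]$. Bessel's inequality, used as in the Cram\'er--Rao bound, gives $\sum_iX_i(\partial_iH)^2\le C\Delta/\delta$. By Lemma \ref{C1}, for $T\in[1,2]$ the function $H^T(x)=H(Tx)$ lies in $D(\cE)$, and
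\begin{equation}\label{CR}
(H^T-u)^2(x)\le\Delta(Tx),\qquad\Gamma(H^T)(x)\le C\delta^{-1}\Delta(Tx).
\end{equation}
The choice of the mesh depends on the tail of $\nu_0$.

\medskip\noindent\emph{Case 1: $q_n/(np_n)\to\infty$.} Take $\delta_i=\delta$ for all $i$. For given $s$, let $n$ be the number of indices with $t_i\ge t_0$. If $n\ge1$, then $\Lambda\ge\sum_{i>n}t_i\ge t_0q_n/p_n$. So for each $\eta>0$ we have $n\le\eta\Lambda+C_\eta$. Lemma \ref{one}(c) now gives
\[
\Psi''-\tfrac\alpha2\Psi'-\tfrac{\alpha^2}4\ge\tfrac\kappa2\Lambda-C,
\]
with $C$ independent of $s$, $o$ and $\delta$. Since $\Lambda\ge|o|$, Lemma \ref{box}(b) applies when $|o|$ exceeds a fixed $k_0$. The other boxes are covered by Lemma \ref{box}(a) and (\ref{empty}). Summing over boxes, we get $\int\Delta\,dm\le C\delta$ for small $\delta$. Choose $T\in[1,2]$ with $\int\Delta(Tx)\Pi(dx)\le C\delta$. By (\ref{CR}), $H^T\to u$ with bounded energy as $\delta\to0$.

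\medskip\noindent\emph{Case 2: there is $b_0$ such that $q_n\le b_0np_n$ for infinitely many $n$.} Take a large $n$ of this kind. Let $r=\lceil\eta n\rceil$, where $\eta\in(0,1/2]$ will be fixed below. Let $\tau(X)$ be the $r$-th smallest of the numbers $X_i/a_i$, $i\le n$. For a large negative integer $J$, put
\[
\phi_j=(1-|\log\tau-j|)^+\quad(j>J),\qquad\phi_J=1-\sum_{j>J}\phi_j .
\]
These functions vanish outside $A_j=\{|\log\tau-j|\le1\}$ and $A_J=\{\log\tau\le J+1\}$, respectively. At level $j\ge J$ we use the mesh
\[
\delta=\delta(j)=a_ne^j,\qquad\delta_i=\varepsilon\delta\quad(i\le n),\qquad\delta_i=\delta/\varepsilon\quad(i>n),
\]
where $(K+1)^2\varepsilon<e^{-1}$. Write $H_j$ and $\Delta_j$ for the corresponding functions.

Consider a box of level $j$ that meets $A_j$, and let $n_o=\#\{i\le n:o_i=K\}$. If $o_i>K$, then $X_i$ varies on the box by a factor less than $e^2$. If $o_i=K$ and $i\le n$, then $X_i<a_ie^{j-1}$ on the box. This has two consequences.
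\begin{itemize}
\item At least $r$ indices $i\le n$ satisfy $X_i\le a_ie^{j+3}$ on the whole box. For these, $z_+\le j+3-s$. Also $\log\tau\le j+3$ on the box.
\item If $j>J$, then $n_o\le r-1\le\eta n$ and $|o|\ge n/2$. Also $\log\tau\ge j-3$ on the box.
\end{itemize}
Furthermore, since $\alpha<\gamma$,
\[
\sum_{i>n}t_i=\varepsilon^\alpha\frac{q_n}{p_n}e^{\alpha(s-j)}\le b_0\varepsilon^\alpha n\big(1+e^{\gamma(s-j)}\big).
\]
By Lemma \ref{one}(b) there is $C_1$, depending only on $\alpha$ and $\theta$, such that
\[
\Psi''-c_*\Psi'-c_*^2-\frac\kappa2\Lambda\ \ge\ \frac\kappa2|o|+\kappa re^{\gamma(s-j-3)}-C_1\Big(1+n_o+\sum_{i>n}t_i\Big).
\]
Fix $\eta$ with $C_1\eta\le\kappa/16$, and then $\varepsilon$ with $C_1b_0\varepsilon^\alpha\le\min(\kappa/16,\kappa\eta e^{-3\gamma})$. Neither depends on $n$. The right side is now at least
\[
\frac\kappa2|o|-C_1(1+n_o)-\frac{\kappa n}{16}.
\]
For $j>J$ this is at least $\kappa n/8-C_1\ge0$. So (\ref{poin}) holds with $M$ independent of $n$ and $j$. For $j=J$ it is nonnegative unless $|o|\le k_0(n)$. So for $|o|\ge1$ the two cases of Lemma \ref{box} give (\ref{poin}) with a constant $M_n$ independent of $J$.

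Put $\Xi=\sum_{j\ge J}1_{A_j}\Delta_j/\delta(j)$. Summing over boxes and levels, and using (\ref{empty}), we obtain
\[
\int\Xi\,dm\le7M\int\Upsilon\,dm+M_n\int_{\{\log\tau\le J+3\}}\Upsilon\,dm+C\delta(J).
\]
Since $\tau>0$ a.e., we can choose $J=J(n)$ so that the last two terms are at most $1$ and $\delta(J)\le1/n$. Then choose $T\in[1,2]$ with $\int\Xi(Tx)\Pi(dx)\le C$, where $C$ is independent of $n$. Set
\[
F_n(x)=\sum_{j\ge J}\phi_j(Tx)H_j(Tx).
\]
The sum is finite because $\tau\le2/a_n$. Each $\phi_j^T=\phi_j(T\,\cdot)$ is a Lipschitz function of finitely many coordinates, so $F_n\in D(\cE)$. Almost everywhere on $\{\tau=X_i/a_i\}$,
\[
\Gamma(\phi_j^T)\le1_{\{|\log\tau-j|\le1\}}/x_i\le C1_{A_j}/\delta(j).
\]
As $\sum\phi_j=1$, we have $D_iF_n=\sum_j\phi_j^TD_iH_j^T+\sum_j(H_j^T-u)D_i\phi_j^T$. Each point lies in at most three sets $A_j$. Hence (\ref{CR}) gives $\Gamma(F_n)\le C\,\Xi(Tx)$.

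Finally, at least $n/2$ coordinates satisfy $X_i\ge a_n\tau$, so $a_n\tau\le4/n$. Thus $\delta(j)\le C/n$ whenever $Tx\in A_j$, and $(F_n-u)^2\le C\,\Xi(Tx)/n$. So $F_n\to u$ with bounded energy.\epf

\subsection{The martingale problem}

\pf{Proof of Theorem \ref{main}(iii)} By (i), the stationary diffusion is a reversible solution. Let $(\mu_t)$ be any reversible solution. Its coordinates are continuous semimartingales with drifts $\beta_i/2$ and covariations $x_i(\delta_{ij}-x_j)\,dt$, evaluated at $\mu_t$.

Let $\xi=(\xi_1,\dots,\xi_d,0,\dots)$ with $\xi_i\in\cF$, and put
\[
\dv\xi=\sum_i(D_i+\beta_i)\xi_i,\qquad|\xi|^2=\int\langle\xi,\xi\rangle_x\,d\Pi .
\]
Over an interval $[a,b]$, the It\^o integral $\sum_i\int\xi_i(\mu_t)\,d\mu_t(i)$ equals $N+\frac12\int\sum_i\xi_i\beta_i\,dt$, where $\E N^2=(b-a)|\xi|^2$. By reversibility, the integral along the reversed path has the same form, with a term $\hat N$ of the same variance. Riemann sums show that the two integrals add up to minus the covariation, that is, to $-\int\sum_iD_i\xi_i\,dt$. Hence $\int_a^b\dv\xi(\mu_t)\,dt=-N-\hat N$, and
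\begin{equation}\label{ito}
\E\Big|\int_a^b\dv\xi(\mu_t)\,dt\Big|\le2\sqrt{b-a}\,|\xi| .
\end{equation}

Fix $s\ge0$, $\lambda>0$ and a bounded function $\Phi$ of the path up to time $s$. Define $u,f\in L^\infty(\Pi)$ by requiring, for $F\in L^1(\Pi)$,
\[
\int uF\,d\Pi=\E\Big[\Phi\int_0^\infty e^{-\lambda t}F(\mu_{s+t})\,dt\Big],\qquad
\int fF\,d\Pi=\E[\Phi F(\mu_s)].
\]
By (\ref{ito}) and integration by parts in $t$, $|\int u\dv\xi\,d\Pi|\le C|\xi|$. Now $|\xi|$ is the norm of $(\xi_i-\sum_jx_j\xi_j)_i$ in $\cH$. The Riesz theorem gives $h\in\cH$ with $-\int u\dv\xi\,d\Pi=\int\sum_ix_ih_i\xi_i\,d\Pi$. By Lemma \ref{weak} and (ii), $u\in D(\cE)$.

The martingale property gives $\int u(\lambda-L)F\,d\Pi=\int fF\,d\Pi$ for $F\in\cF$. Since $u\in D(\cE)$, this means that $u=G_\lambda f$, where $G_\lambda$ is the resolvent of $\cE$. Inverting the Laplace transform, we find
\[
\E[\Phi F(\mu_{s+t})]=\E[\Phi\,P_tF(\mu_s)],\qquad F\in\cF,\ t\ge0 .
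\]
So $(\mu_t)$ is Markov with semigroup $(P_t)$.

Finally, let $(P_t')$ be a semigroup as in the statement. It is conservative since $L1=0$, and so it defines a reversible Markov process $(\mu_t)$ with marginal $\Pi$. Let $\varphi(t)=\E(\mu_t(i)-\mu_0(i))^4$. From
\[
L(x_i-c)^4=6x_i(1-x_i)(x_i-c)^2+2\beta_i(x_i-c)^3
\]
and $\beta_i\in L^2(\Pi)$, we get $\varphi'\le C\sqrt\varphi$, whence $\varphi(t)\le Ct^2$. By Kolmogorov's criterion there is a modification with continuous coordinates. It is a reversible solution, so $P_t'=P_t$.\epf

\begin{rem}\rm
For $\alpha=1/2$ we have $-V'(z)=-\frac12+\frac14e^{-z}$. So the coefficient $B_i$, defined in \cite[Theorem 2.2]{FS} as an $L^2$-limit, equals $p_i^2/(2\sigma x_i)$.

The second condition in (\ref{W}) cannot be dropped. For $u=\arctan\log\sigma$, the function $\Gamma(u)$ is bounded, but $\sum_iD_iu>0$. Hence $u\notin D(\cE)$.
\end{rem}

\section{Dynamic model with arbitrary initial state}

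In this section $\Lip F$ is the Lipschitz constant of $F$ for the distance $\|x-y\|$. For probability measures on $\cP$, the total variation distance $\|\cdot\|_{TV}$ is the supremum over Borel sets. The representation by $Z$ shows that $\Pi$ has full support, so continuous versions are unique.

\begin{thm}\label{feller}
{\rm(i)} Let $0<\alpha\le1/2$ and $\theta>-\alpha$. There is a conservative diffusion in $\cP$, starting from every point, whose transition function $p_t$ is a version of $P_t$ and satisfies
\begin{align}
\Lip(p_tF)&\le e^{-\theta t/2}\Lip F,\label{lip}\\
\|p_t(x,\cdot)-p_t(y,\cdot)\|_{TV}&\le4(1+t^{-1})\|x-y\|^{1/2}\label{sf}
\end{align}
for all $t>0$, all Lipschitz $F$ and all $x,y\in\cP$. In particular it is strong Feller. For every $x$, the law $p_t(x,\cdot)$ is absolutely continuous with respect to $\Pi$ and converges to $\Pi$ in total variation as $t\to\infty$.

{\rm(ii)} Conversely, let $0<\alpha<1$ and $\varrho\in\mathbb R$. Suppose that, for $F(x)=x_1$ and every $t>0$, the function $P_tF$ has a version with Lipschitz constant at most $e^{-\varrho t}$. Then $\alpha\le1/2$ and $\varrho\le\theta/2$.
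\end{thm}

The threshold comes from the theorem of Simon \cite{Si}: \emph{$V$ is convex if and only if $\alpha\le1/2$.} We prepare the proof with three lemmas.

\subsection{Gibbs samplers}

Let $x$ have law $\Pi$ and, given $x$, let $\xi_1,\xi_2,\dots$ be i.i.d.\ with law $x$. For a vector $\mathbf n=(n_i)$ of counts with total $|\mathbf n|$, let $\rho(\mathbf n)\in\cP$ be the law of the next observation given a sample with these counts. Let $e_i$ be the $i$-th unit vector.

\begin{lem}\label{pred}
If $\alpha\le1/2$ and $|\mathbf n|\ge1$, then $\|\rho(\mathbf n+e_i)-\rho(\mathbf n+e_j)\|\le(|\mathbf n|+1+\theta)^{-1}$ for all $i,j$.
\end{lem}

\pf{Proof} Consider the probability measure proportional to $e^{-T}\prod_kX_k^{n_k}\,dm$. Under it, $T$ has the gamma law of shape $|\mathbf n|+\theta>0$. It is independent of $x$, which has the posterior law given $\mathbf n$. Hence
\[
\E X_k=(|\mathbf n|+\theta)\rho_k(\mathbf n),\qquad
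\frac{\E X_iX_k}{\E X_i}=(|\mathbf n|+1+\theta)\rho_k(\mathbf n+e_i).
\]
Given $s$, the variables $\log X_k$ are independent, with densities proportional to
\[
\exp\big(n_k\zeta-e^\zeta-V(\zeta-s-\log a_k)\big).
\]
As $V$ is convex, these have monotone likelihood ratio in $s$. So each $\E[X_k\mid s]$ is nondecreasing, and $\Cov(X_i,X_k)\ge0$. Therefore
\[
\rho(\mathbf n+e_i)\ge\frac{|\mathbf n|+\theta}{|\mathbf n|+1+\theta}\,\rho(\mathbf n)
\]
coordinatewise. The right side does not depend on $i$, which proves the lemma.\epf

Let $n\ge16$ and $N=n-1+\theta$. Consider the Markov chain on $\mathbb N^n$ in which each site, at rate $N/2$, is resampled from its conditional law given the other sites. It is reversible for the law of $(\xi_1,\dots,\xi_n)$. Its semigroup $P_t^n$ and resolvent $G_\lambda^n$ preserve symmetric functions, on which its Dirichlet form is
\[
\cE_n(\phi)=\frac{nN}2\,\E\Var(\phi\mid\xi_2,\dots,\xi_n).
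\]
For $F\in C_b(\cP)$ put $F^{(n)}=F(\frac1n\sum_{k\le n}e_{\xi_k})$. Then $F^{(n)}\to F(x)$ in $L^2$. For bounded symmetric $\phi$ put $B_n\phi(x)=\int\phi\,dx^{\otimes n}$. The next lemma is the usual variational argument for the convergence of forms (cf.\ \cite{M}).

\begin{lem}\label{conv}
For $F\in C_b(\cP)$ and $t>0$, $B_nP_t^nF^{(n)}\to P_tF$ weakly in $L^2(\Pi)$.
\end{lem}

\pf{Proof} By Lemma \ref{C1}, $B_n\phi\in D(\cE)$, and $\Gamma(B_n\phi)(x)$ is $n^2$ times the variance of the conditional mean of $\phi$ given $\xi_1$, under $x^{\otimes n}$. This variance is unchanged if we subtract from $\phi$ the function $\E[\phi\mid\xi_2,\dots,\xi_n]$. Hence
\begin{equation}\label{inf}
\cE(B_n\phi)\le\frac nN\,\cE_n(\phi).
\end{equation}
For $G\in\cF$, the variables $n\big[G^{(n)}-G(\frac1{n-1}\sum_{k=2}^ne_{\xi_k})\big]$ are bounded and converge a.s.\ to $\partial_{\xi_1}G(x)-\sum_jx_j\partial_jG(x)$. Hence
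\begin{equation}\label{sup}
\limsup_n\cE_n(G^{(n)})\le\cE(G).
\end{equation}
Now
\[
\min_u\big\{\cE(u)+\lambda\|u-F\|_2^2\big\}=\lambda\|F\|_2^2-\lambda^2(G_\lambda F,F),
\]
and the same formula holds for $\cE_n$ and $F^{(n)}$, with a bounded symmetric minimizer. These minima converge. The upper bound follows from (\ref{sup}) and the density of $\cF$. The lower bound follows from (\ref{inf}) and $\|B_n\phi-F\|_2\le\|\phi-F^{(n)}\|_2+o(1)$.

Thus $(G_\lambda^nF^{(n)},F^{(n)})\to(G_\lambda F,F)$ for all $\lambda>0$. So the spectral measures converge vaguely, and $(P_t^nF^{(n)},F^{(n)})\to(P_tF,F)$. By polarization, for $G\in C_b(\cP)$,
\[
(B_nP_t^nF^{(n)},G)=(P_t^nF^{(n)},G^{(n)})+o(1)\to(P_tF,G).
\]
The functions $B_nP_t^nF^{(n)}$ are uniformly bounded, and the lemma follows.\epf

\begin{lem}\label{coup}
Let $\alpha\le1/2$, let $F:\cP\to[0,1]$ be Lipschitz, and put $u_n=B_nP_t^nF^{(n)}$. Then
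\[
|u_n(x)-u_n(y)|\le\min\big\{e^{-\theta t/2}\Lip F\,\|x-y\|,\ 4(1+t^{-1})\|x-y\|^{1/2}\big\}.
\]
\end{lem}

\pf{Proof} Start two chains from $x^{\otimes n}$ and $y^{\otimes n}$, optimally coupled at each site, and mark the sites where they differ. Update the same sites at the same times. Suppose that a site is updated while $d'$ other sites are marked. By Lemma \ref{pred}, the two conditional laws are at distance at most $\min(1,d'/N)$. So we can arrange that the site is marked after the update with exactly this probability, and otherwise receives equal values in both chains.

The chains then agree at all unmarked sites. The number $M_t$ of marks is a birth and death chain, absorbed at $0$, with $\E M_0=n\|x-y\|$ and rates
\[
d\to d+1:\ \tfrac12(n-d)\min(d,N),\qquad d\to d-1:\ \tfrac12d\,(n-d+\theta)^+ .
\]
Its drift is at most $-\theta d/2$. So $\E M_t\le e^{-\theta t/2}\E M_0$, which gives the first bound.

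We have $\sqrt{d+1}+\sqrt{d-1}-2\sqrt d\le-\frac14d^{-3/2}$ and $\theta>-1$. So for $1\le d\le n/16$, the generator applied to $\sqrt{d/n}$ is at most
\[
-\frac{n-d}{8\sqrt{nd}}+\frac12\sqrt{\frac dn}\le-\frac14 .
\]
Let $\zeta$ be the exit time from $[1,n/16]$. By optional stopping, both $\E\zeta$ and the probability that $M_\zeta>n/16$ are at most $4\|x-y\|^{1/2}$. Hence $M_t>0$ with probability at most $4(1+t^{-1})\|x-y\|^{1/2}$.\epf

\subsection{The transition function}

\pf{Proof of Theorem \ref{feller}} (i) By Lemma \ref{coup}, a subsequence of $(u_n)$ converges pointwise. By Lemma \ref{conv}, the limit is a version of $P_tF$, and it obeys both bounds of Lemma \ref{coup}.

Apply this to the polynomials with rational coefficients, truncated to $[0,1]$. This countable family determines the total variation distance. Hence the transition kernel at time $t$ of the diffusion in Theorem \ref{main} satisfies (\ref{sf}) on a set of full measure. That set is dense, so the kernel extends to a probability kernel $p_t$ on $\cP$ satisfying (\ref{sf}) everywhere. For each bounded Borel $F$, the function $p_tF$ is then the continuous version of $P_tF$. This gives (\ref{lip}) and the Chapman--Kolmogorov equation. If $\Pi(A)=0$, then $p_t1_A$ vanishes a.e., hence everywhere. Thus $p_t(x,\cdot)\ll\Pi$.

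If $P_t1_A=1_A$, then $p_t1_A$ is a continuous function with values in $\{0,1\}$ on the connected space $\cP$, so it is constant. The symmetric semigroup $(P_t)$ is therefore ergodic, and $P_tf\to\int f\,d\Pi$ in $L^1(\Pi)$ for all $f\in L^1(\Pi)$. Taking for $f$ the density of $p_1(x,\cdot)$ gives the convergence in total variation.

It remains to prove path continuity. Let $(\mu_t)$ be the Markov process with kernels $p_t$ and $\mu_0=x$. Its law at each positive time is absolutely continuous. By Theorem \ref{main}(i), it has a modification that is continuous on $(0,\infty)$.

Let $0<r<\epsilon$. Let $(\mu_t')$ be the diffusion started from $\Pi$ conditioned on the ball of radius $r$ about $x$; it is continuous at time $0$. By (\ref{lip}) and Kantorovich duality, $p_t(y,\cdot)$ and $p_t(y',\cdot)$ have a coupling with mean distance at most $e^{-\theta t/2}\|y-y'\|$. It can be chosen measurably in $(y,y')$ (\cite[Corollary 5.22]{Vi}). Along any finite set of times in $[0,b]$, we can therefore couple the two processes so that $e^{\theta t/2}\|\mu_t-\mu_t'\|$ is a supermartingale. The maximal inequality gives
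\[
\Pr\Big(\sup_{0<t\le b}\|\mu_t-x\|>3\epsilon\Big)\le\Pr\Big(\sup_{t\le b}\|\mu_t'-\mu_0'\|>\epsilon\Big)+e^{|\theta|b/2}\,\frac r\epsilon .
\]
Let $b\to0$ and then $r\to0$. This proves continuity at $0$. The strong Markov property follows from the Feller property and path continuity.

(ii) We have $(P_tF-F)/t\to\beta_1/2$ in $L^2(\Pi)$, and hence a.e.\ along a sequence $t\downarrow0$. Fix $\sigma,Z_3,Z_4,\dots$. Then $x$ ranges over a segment in the direction $e_1-e_2$, on which the conditional law has a positive density. On this segment $Z_1=\log(\sigma x_1/a_1)$ and $\|x-x'\|=|x_1-x_1'|$. For almost every segment and almost all pairs on it with $x_1<x_1'$, the hypothesis gives
\[
\beta_1(x')-\beta_1(x)\le-2\varrho\,(x_1'-x_1).
\]
So $V''(Z_1)/x_1+\theta\ge2\varrho$ a.e. The pair $(Z_1,x_1)$ has full support in $\mathbb R\times(0,1)$, so the inequality holds on this whole set. Letting $Z_1\to\infty$ and using (\ref{right}) gives $\varrho\le\theta/2$. Letting $x_1\to0$ gives $V''\ge0$, and so $\alpha\le1/2$ by Simon's theorem.\epf

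\begin{rem}\rm
Two questions are not settled here. For $\alpha>1/2$, Theorem \ref{feller}(ii) excludes an estimate of the form (\ref{lip}), but not the Feller property itself. Also, Theorem \ref{main}(iii) concerns reversible solutions and sub-Markovian extensions; we do not prove that $(L,\cF)$ is essentially self-adjoint.
\end{rem}

\begin{thebibliography}{99}\small

\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. J. Funct. Anal. 22 (1976), 366--389.

\bibitem{DS} L. Dello Schiavo and G. E. Sodini, Essential self-adjointness for the generators of the Vershik and Gamma diffusions. arXiv:2612.13250.

\bibitem{Eb} A. Eberle, Uniqueness and Non-Uniqueness of Semigroups Generated by Singular Diffusion Operators. Lecture Notes in Math. 1718, Springer, 1999.

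\bibitem{E} S. N. Ethier, The infinitely-many-neutral-alleles diffusion model with ages. Adv. Appl. Probab. 22 (1990), 1--24.

\bibitem{FRW} S. Favaro, M. Ruggiero and S. G. Walker, On a Gibbs sampler based random process in Bayesian nonparametrics. Electron. J. Stat. 3 (2009), 1556--1566.

\bibitem{FS10} S. Feng and W. Sun, Some diffusion processes associated with two parameter Poisson--Dirichlet distribution and Dirichlet process. Probab. Theory Related Fields 148 (2010), 501--525.

\bibitem{FS} S. Feng and W. Sun, A dynamic model for the two-parameter Dirichlet process. arXiv:1706.06146.

\bibitem{FS26} S. Feng and W. Sun, Dynamical models for the two-parameter Poisson--Dirichlet distribution and the Pitman--Yor process. arXiv:2606.08925.

\bibitem{FPRW} N. Forman, S. Pal, D. Rizzolo and M. Winkel, Ranked masses in two-parameter Fleming--Viot diffusions. arXiv:2101.09307.

\bibitem{FRSW} N. Forman, D. Rizzolo, Q. Shi and M. Winkel, A two-parameter family of measure-valued diffusions with Poisson--Dirichlet stationary distributions. Ann. Appl. Probab. 32 (2022), 2211--2253.

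\bibitem{JS} W. Jedidi and T. Simon, Further examples of GGC and HCM densities. arXiv:1312.2809.

\bibitem{K} M. Kanter, Stable densities under change of scale and total variation inequalities. Ann. Probab. 3 (1975), 697--707.

\bibitem{LZ} T. J. Lyons and W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result. Ast\'erisque 157--158 (1988), 249--271.

\bibitem{MR} Z.-M. Ma and M. R\"ockner, Introduction to the Theory of (Non-Symmetric) Dirichlet Forms. Springer, 1992.

\bibitem{M} U. Mosco, Composite media and asymptotic Dirichlet forms. J. Funct. Anal. 123 (1994), 368--421.

\bibitem{P} L. A. Petrov, Two-parameter family of infinite-dimensional diffusions on the Kingman simplex. Funct. Anal. Appl. 43 (2009), 279--296.

\bibitem{PY} J. Pitman and M. Yor, The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator. Ann. Probab. 25 (1997), 855--900.

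\bibitem{RZ} M. R\"ockner and T. S. Zhang, Uniqueness of generalized Schr\"odinger operators and applications. J. Funct. Anal. 105 (1992), 187--231.

\bibitem{RW} M. Ruggiero and S. G. Walker, Countable representation for infinite dimensional diffusions derived from the two-parameter Poisson--Dirichlet process. Electron. Commun. Probab. 14 (2009), 501--517.

\bibitem{Sa} K. Sato, L\'evy Processes and Infinitely Divisible Distributions. Cambridge University Press, 1999.

\bibitem{Si} T. Simon, Multiplicative strong unimodality for positive stable laws. Proc. Amer. Math. Soc. 139 (2011), 2587--2595.

\bibitem{Vi} C. Villani, Optimal Transport: Old and New. Springer, 2009.

\bibitem{Z} W. Zhang, Super Poincar\'e inequality for a dynamic model for the two-parameter Dirichlet process. arXiv:1807.04858.

\end{thebibliography}
\end{document}
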